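% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification \magstep1

\def\ls{\leqslant}
\def\gs{\geqslant}
\def\plm{P_{l,m}}
\def\flma{f_{l,m}^a}
\def\Flma{F_{l,m}^a}
\TagsOnRight

\topmatter
\title
A short proof of the Mansour--Vainshtein formula
\endtitle

\abstract
Mansour and Vainshtein computed the generating function for permutations that
avoid a maximal parabolic subgroup of $S_k$, or a cyclic shift of such a
subgroup. We obtain both its denominator and its numerator from a single
inclusion--exclusion identity, without auxiliary sequences or summation
theorems. We also answer two questions raised in their paper.
\medskip
\noindent {\smc 2020 Mathematics Subject Classification}:
Primary 05A05, 05A15; Secondary 05A19, 33C45
\endabstract
\endtopmatter

\document
\heading 1. Introduction and Main Result\endheading

We regard a permutation $\pi\in S_n$ as the word $\pi_1\dots\pi_n$ on the
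letters of $[n]=\{1,\dots,n\}$. Given a set of patterns $T\subset S_k$, an
{\it occurrence\/} of $T$ in $\pi$ is a subsequence of length $k$ whose letters
are in the same relative order as those of some $\tau\in T$. The permutations
with no such subsequence {\it avoid\/} $T$, and they form the set $S_n(T)$.
Simion and Schmidt \cite{SS} enumerated these sets for all $T\subset S_3$.
This note concerns a family of sets $T$, with $k$ arbitrary, that was studied
by Mansour and Vainshtein \cite{MV}.

Let $l,m\gs1$, and put $k=l+m$, $\lambda=\min\{l,m\}$, $\mu=\max\{l,m\}$. The
{\it maximal parabolic subgroup\/} $\plm$ consists of the elements of $S_k$
that map $[l]$ onto itself. Let $\sigma\in S_k$ be the cycle $i\mapsto i+1$
modulo $k$. For $0\ls a\ls k-1$ we write
$$
\flma(n)=|S_n(\sigma^a\plm)|,\qquad \Flma(x)=\sum_{n\gs0}\flma(n)x^n;
$$
clearly, $\flma(n)=n!$ for $n<k$. The answer involves the {\it rook
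polynomial\/} of a rectangle and the {\it Laguerre polynomial\/},
$$
R_{l,m}(x)=\sum_{j=0}^\lambda j!\binom lj\binom mj x^j,\qquad
L_s^\alpha(x)=\sum_{i=0}^s\binom{s+\alpha}{s-i}\frac{(-x)^i}{i!}
$$
(see \cite{Ri, Ch.~7}). The substitution $i=\lambda-j$ shows that
$$
R_{l,m}(-x)=(-1)^\lambda\lambda!\,x^\lambda
L_\lambda^{\mu-\lambda}(x^{-1}).\tag1
$$

The computation of $\Flma$ in \cite{MV} has two stages. The first one uses
three auxiliary arrays to obtain a recurrence for $\flma(n)$, $n\gs k$; this
gives the denominator. The second one evaluates the numerator by Gauss's
hypergeometric theorem, with limits of gamma functions in three ranges of the
parameters. A short version of the first stage is known in the language of
partially ordered patterns. Extending results of Gao and Kitaev \cite{GK},
Kitaev and Pyatkin \cite{KP, Theorem~2.2} proved the same recurrence, again for
$n\gs k$, by inclusion--exclusion; their pattern sets are obtained from
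$\sigma^a\plm$, $a\ls m$, by taking inverses and complements. They do not
evaluate the numerator in general.

The inclusion--exclusion argument below, which we give in full, is that of
\cite{KP}. Our contribution is to eliminate the second stage. We observe that
the argument works for all $n\gs\mu$, and thus also for the lengths
$\mu\ls n<k$, at which there is nothing to avoid. These seemingly empty cases
bound the degree of the numerator. Moreover, when applied to other rectangles,
they list all the zeros of those coefficients that require evaluation, viewed
as polynomials in $\mu$. So one identity yields the whole of the following
result.

\proclaim{Main Theorem \cite{MV}} For all $l,m\gs1$ and $0\ls a\ls k-1$,
$$
\Flma(x)R_{l,m}(-x)=\sum_{r=0}^{\lambda-1}x^rr!
\sum_{j=0}^r(-1)^j\frac{\binom lj\binom mj}{\binom rj}+
(-1)^\lambda x^\lambda\lambda!\sum_{r=0}^{\mu-\lambda-1}x^rr!
\binom {\mu-r-1}\lambda
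$$
and
$$
\Flma(x)=\sum_{r=0}^{k-1}x^rr!-\frac{(-1)^\lambda x^\mu}
{\lambda!L_\lambda^{\mu-\lambda}(x^{-1})}\sum_{r=0}^{\lambda-1}
(k+r)!x^r\sum_{j=r+1}^\lambda(-1)^j\frac{\binom lj\binom mj}{\binom {k+r}j}.
$$
\endproclaim

Section~2 contains the entire proof. Section~3, on which the proof does not
depend, takes up two questions from \cite{MV}.

\heading 2. Proofs\endheading

A pattern lies in $\sigma^a\plm$ exactly when its first $l$ letters are
$a+1,\dots,a+l$ modulo $k$, in some order. For $a>m$ this says that its last
$m$ letters are $a-m+1,\dots,a$, so reading words backwards gives
$\flma(n)=f_{m,l}^{a-m}(n)$, where $a-m<l$. The formulas to be proved are
symmetric in $l$ and $m$, so we may assume that $a\ls m$. Thus an occurrence
consists of $l$ letters followed by $m$ letters, of which $a$ are smaller than
all of the first $l$, and $m-a$ are larger than all of them. We abbreviate
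$\flma$ and $\Flma$ to $f$ and $F$.

For $n\gs m$, call the $a$ smallest and the $m-a$ largest letters of $[n]$
{\it extreme\/}. There are exactly $m$ of them.

\proclaim{Lemma 2.1} Let $n\gs\mu$ and $\pi\in S_n$.

{\rm (i)} If none of $\pi_1,\dots,\pi_l$ is extreme, then $\pi$ contains an
occurrence of $\sigma^a\plm$.

{\rm (ii)} An extreme letter among $\pi_1,\dots,\pi_l$ belongs to no occurrence
of $\sigma^a\plm$.
\endproclaim

\demo{Proof} (i) The letters $\pi_1,\dots,\pi_l$ and the $m$ extreme letters,
all of which stand to their right, form an occurrence.

(ii) If $i\ls l$ and $\pi_i$ belongs to an occurrence, then it is one of the
first $l$ letters of this occurrence. Hence at least $a$ letters are smaller
than $\pi_i$ and at least $m-a$ are larger, so $\pi_i$ is not extreme.
\qed
\enddemo

\proclaim{Theorem 2.2} For every $n\gs\mu$,
$$
\sum_{j=0}^\lambda(-1)^jj!\binom lj\binom mj f(n-j)=0.
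$$
\endproclaim

\demo{Proof} Choose $j$ of the first $l$ positions and fill them with distinct
extreme letters; this can be done in $j!\binom lj\binom mj$ ways. By
Lemma~2.1(ii), an arrangement of the other $n-j$ letters in the other positions
produces a permutation avoiding $\sigma^a\plm$ if and only if this arrangement
itself avoids $\sigma^a\plm$. There are $f(n-j)$ such arrangements. By
inclusion--exclusion, the sum therefore counts the elements of
$S_n(\sigma^a\plm)$ with no extreme letter in the first $l$ positions. By
Lemma~2.1(i), there are none.
\qed
\enddemo

\demo{Proof of the Main Theorem} Let $c_n$ be the coefficient of $x^n$ in
$F(x)R_{l,m}(-x)$. Theorem~2.2 says that $c_n=0$ for $n\gs\mu$. For $n<\mu$
all the values of $f$ involved are factorials, so
$$
c_n=\sum_{j=0}^{\min\{n,\lambda\}}(-1)^jj!\binom lj\binom mj(n-j)!.
$$
Since $j!(n-j)!=n!/\binom nj$, the coefficients with $n<\lambda$ make up the
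first sum of the first formula.

Now let $n=\lambda+r$ with $0\ls r<\mu-\lambda$. Then $c_n=p(\mu)$, where
$$
p(t)=\sum_{j=0}^\lambda(-1)^jj!\binom\lambda j\binom tj(n-j)!
$$
is a polynomial in $t$ of degree $\lambda$ with leading coefficient
$(-1)^\lambda r!$. For each of the integers $t=r+1,\dots,r+\lambda$ we have
$\max\{\lambda,t\}\ls n<\lambda+t$. The first inequality allows us to apply
Theorem~2.2 to $P_{\lambda,t}$, and the second gives
$f_{\lambda,t}^0(n-j)=(n-j)!$. Hence $p(t)=0$ for these $\lambda$ values of
$t$, and so
$$
c_{\lambda+r}=p(\mu)=(-1)^\lambda r!\,(\mu-r-1)\cdots(\mu-r-\lambda)
=(-1)^\lambda\lambda!\,r!\binom{\mu-r-1}\lambda.
$$
This proves the first formula.

For the second one, put $E(x)=\sum_{r=0}^{k-1}x^rr!$. The series
$(E(x)-F(x))R_{l,m}(-x)$ has no terms of degree less than $k$. In all the other
degrees it agrees with $E(x)R_{l,m}(-x)$, because $c_n=0$ there. Thus
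$$
(E(x)-F(x))R_{l,m}(-x)=\sum_{r=0}^{\lambda-1}x^{k+r}
\sum_{j=r+1}^\lambda(-1)^jj!\binom lj\binom mj(k+r-j)!.
$$
Writing $j!(k+r-j)!=(k+r)!/\binom{k+r}j$ and dividing by (1), we obtain the
second formula.
\qed
\enddemo

\heading 3. Concluding remarks\endheading

The factorization of $p(t)$ is a form of the Chu--Vandermonde identity, and
proving such an identity by locating zeros is a classical device. What shortens
the proof here is that Theorem~2.2 has already supplied the zeros.

One question in \cite{MV, Sec.~3} asks for a combinatorial link with
permutations with restricted positions. Let $a\ls m$ and $n\gs k$, and repeat
the proof of Theorem~2.2 for the permutations that do {\it not\/} avoid
$\sigma^a\plm$. Then $f(n-j)$ is replaced by $(n-j)!-f(n-j)$. By Lemma~2.1(i),
the alternating sum now counts all the permutations in which the $m$ extreme
letters are barred from the first $l$ positions. Counting them directly, we get
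$$
R_{l,m}(-x)\Bigl(\sum_{n\gs0}n!x^n-F(x)\Bigr)=
\sum_{n\gs k}\frac{(n-l)!(n-m)!}{(n-k)!}x^n.
$$
So multiplication by $R_{l,m}(-x)$ turns the series for permutations containing
the coset into the series for permutations missing an $l\times m$ board. Since
$F(x)R_{l,m}(-x)$ has degree less than $\mu$, we also see that $F$ is the
Pad\'e approximant of type $[\mu-1/\lambda]$ to Euler's series $\sum n!x^n$.
For $l=m$ the right hand side is the known remainder of this approximation, see
\cite{EMS, Lemma~3.1}.

Another question in \cite{MV, Sec.~3} asks for a bijection between
$S_n(\sigma^a\plm)$ and $S_n(\plm)$. Lemma~2.1 provides one as well. Again let
$a\ls m$ and $n\gs k$. Starting from $\pi\in S_n$, repeatedly delete the
leftmost extreme letter until $m$ letters remain; here ``extreme'' refers to the
$a$ smallest and the $m-a$ largest letters of the current word. Call this the
{\it $a$-process\/}. By Lemma~2.1, $\pi$ avoids $\sigma^a\plm$ if and only if
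every deletion takes place in the first $l$ positions of the current word.

After a deletion the other extreme letters stay extreme, and exactly one new
letter becomes extreme. Let $v_1>\dots>v_m$ be the letters that are extreme at
the start, and let $v_{m+s}$ be the letter that becomes extreme after the
$s$th deletion. Define $\Phi(\pi)\in S_n$ by replacing each $v_i$ in $\pi$ by
$n+1-i$. At any moment the extreme letters are the $m$ surviving $v_i$ with
the least subscripts, and they correspond to the $m$ largest surviving letters
of $\Phi(\pi)$. Hence the $0$-process on $\Phi(\pi)$ deletes the same positions,
in the same order, as the $a$-process on $\pi$. In particular, $\pi$ avoids
$\sigma^a\plm$ if and only if $\Phi(\pi)$ avoids $\plm$.

To recover $\pi$, run the $0$-process on $\Phi(\pi)$; this reveals the
subscripts of the successively deleted letters. The letters $v_1,\dots,v_m$ do
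not depend on $\pi$. Once $v_1,\dots,v_{m+s-1}$ are known, so are the first $s$
deleted letters, which lie among them, and $v_{m+s}$ is the only extreme
survivor not yet listed. Thus $\Phi$ is a bijection of $S_n$ that carries
$S_n(\sigma^a\plm)$ onto $S_n(\plm)$. For $a>m$, compose three bijections:
reversal onto $S_n(\sigma^{a-m}P_{m,l})$, the corresponding map $\Phi$ onto
$S_n(P_{m,l})$, and reversal combined with the complement $i\mapsto n+1-i$
onto $S_n(\plm)$.

\Refs
\widestnumber\key{EMS}

\ref\key EMS
\by A.-M. Ernvall-Hyt\"onen, T. Matala-aho, and L. Sepp\"al\"a
\paper Euler's factorial series, Hardy integral, and continued fractions
\jour arXiv:2111.13649
\endref

\ref\key GK
\by A. L. L. Gao and S. Kitaev
\paper On partially ordered patterns of length 4 and 5 in permutations
\jour arXiv:1903.08946
\endref

\ref\key KP
\by S. Kitaev and A. Pyatkin
\paper On permutations avoiding partially ordered patterns defined by
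bipartite graphs
\jour arXiv:2204.08936
\endref

\ref\key MV
\by T. Mansour and A. Vainshtein
\paper Avoiding maximal parabolic subgroups of $S_k$
\jour Discrete Math. Theor. Comput. Sci. \vol 4 \yr 2000 \pages 67--77
\endref

\ref\key Ri
\by J. Riordan
\book An Introduction to Combinatorial Analysis
\publ Wiley \publaddr New York \yr 1958
\endref

\ref\key SS
\by R. Simion and F. W. Schmidt
\paper Restricted permutations
\jour European J. Combin. \vol 6 \yr 1985 \pages 383--406
\endref

\endRefs
\enddocument
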